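\documentclass{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tabularx}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Open Problem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\St}{St}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\DecProblem}[1]{\textnormal{\textsc{#1}}}
\newcommand{\problem}[3]{%
  \par\smallskip\noindent\hspace*{1em}%
  \begin{tabularx}{0.92\textwidth}{lX}
    \textbf{Constant:}&#1\\
    \textbf{Input:}&#2\\
    \textbf{Question:}&#3
  \end{tabularx}\par\smallskip}

\title{Self-Replication of Automaton Groups is Undecidable}
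\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract.}
An automaton group is self-replicating (or fractal) if it is transitive on the letters and the stabilizer of a letter induces the whole group on the subtree below that letter. We prove that no algorithm recognizes this property from a generating automaton.

First, we show that the problem is $\Sigma^0_1$-complete over every fixed alphabet with at least two letters, even if the group is known to be level-transitive. The same is true for strong fractality. Over five or more letters, we also obtain that super strong fractality is undecidable.

In the last part of the paper, we restrict the input to automata in which every state has an incoming transition. The problem stays undecidable over four letters, even if the group induced below a letter is known to have index at most two.
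\end{abstract}

\section{Introduction}

A finite invertible Mealy automaton defines a group of automorphisms of a regular rooted tree. Which properties of this group and of its action can be read off the automaton by an algorithm? Questions of this kind go back to the list of Grigorchuk, Nekrashevych and Sushchansky \cite[Section~7.2]{GNS}, and several of them have negative answers. \v{S}uni\'c and Ventura found automaton groups with unsolvable conjugacy problem \cite{SV}. Gillibert proved that finiteness of automaton semigroups is undecidable \cite{Gil14}. The order problem for automaton groups was shown to be undecidable by Gillibert \cite{Gil18} and by Bartholdi and Mitrofanov \cite{BM}. Algorithms are known under additional hypotheses. For instance, the order problem is decidable for bounded automata \cite{BBSZ}, and one can test whether a finite-state element of an iterated wreath product of cyclic groups is level-transitive \cite{Ste}.

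This paper is about the recognition of \emph{self-replicating} groups, also called \emph{fractal} or \emph{recurrent} groups. In an automaton group $G$, the stabilizer of a letter acts on the subtree below that letter as a subgroup of $G$. Self-replication asks that this subgroup is all of $G$ and that $G$ is transitive on the letters. It is a standing assumption in much of the theory, because it allows one to argue by induction on the levels of the tree. It implies level-transitivity and, for finitely generated contracting groups, it makes the limit $G$-space connected and locally connected \cite[Sections~2.8 and~3.5]{Nek}. If an automaton group is self-replicating, then a search will eventually confirm this. To the best of our knowledge, it has remained open whether the search can be replaced by a procedure that always terminates.

We show that it cannot. Our tool is a homomorphism from a self-similar group to an abstract group $Q$ which takes the same value on an element and on all of its sections. We call it a \emph{coloring}. In Proposition~\ref{prop:affine}, we obtain colorings onto arbitrary finitely generated groups from the affine automata of Brunner and Sidki \cite{BS}, which \v{S}uni\'c and Ventura \cite{SV} used to carry undecidability from matrix groups to automaton groups. We then add three states for each defining relator of $Q$. In the resulting group, an affine map applied below a single letter is available only if its color is trivial, and the new states provide a converse (Proposition~\ref{prop:relators}). This step is modeled on Mihailova's fiber product \cite{Mih}; the point is to realize it inside a group that is itself self-replicating. It leads to the main result, Theorem~\ref{thm:main}: self-replication is undecidable over every alphabet with at least two letters. Theorem~\ref{thm:super} treats super strong fractality.

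The automata in this reduction have a state without incoming transitions, and one might suspect that such states are the only source of difficulty. In the last section, we show that they are not (Theorem~\ref{thm:sourcefree}). There, the obstruction to self-replication is a character obtained by averaging colors over the boundary of the tree.

\section{Preliminaries}

\paragraph{Words and Sections.}
Let $X$ be a finite alphabet with $d\geq2$ letters. Unless stated otherwise, $X=\{0,\dots,d-1\}$. The set $X^*$ of finite words is a rooted tree whose boundary is the set $X^\omega$ of infinite words. The group $\Aut X^*$ acts on both from the left. The \emph{section} $g|_u$ of $g\in\Aut X^*$ at $u\in X^*$ is defined by $g(uv)=g(u)\,g|_u(v)$. Sections satisfy
\begin{equation}\label{eq:sections}
  (gh)|_u=g|_{h(u)}\,h|_u,\qquad
  g^{-1}|_{g(u)}=(g|_u)^{-1},\qquad
  g|_{uv}=(g|_u)|_v.
\end{equation}
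The permutation of $X$ induced by $g|_u$ is the \emph{label} of $g$ at $u$. An automorphism is \emph{finitary} if only finitely many of its labels are non-trivial.

We write $g=(g_0,\dots,g_{d-1})$ if $g$ fixes all letters and $g|_x=g_x$ for $x\in X$. Such equations may be recursive; they determine all labels and, hence, the automorphisms involved. By $u*g$, we denote the automorphism which maps $uv$ to $u\,g(v)$ and fixes all words that do not start with $u$.

\paragraph{Automaton Groups.}
A subset of $\Aut X^*$ is \emph{self-similar} if it contains all sections of its elements. An automorphism is \emph{finite-state} if it has only finitely many distinct sections. By an \emph{automaton}, we mean a finite, complete, deterministic and invertible Mealy automaton. Its states define a finite self-similar set: in state $g$ and on input $x$, it outputs $g(x)$ and moves to state $g|_x$. The group generated by the states is an \emph{automaton group}.

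By \eqref{eq:sections}, the finite-state automorphisms form a group. Given automata for two of them, one can compute automata for their product and their inverses, and one can test them for equality \cite{GNS}. In particular, a self-similar group generated by finitely many finite-state automorphisms is an automaton group. An automaton for it is obtained by collecting all sections of the generators.

\paragraph{Self-Replication.}
For $G\leq\Aut X^*$, let $G_u$ be the stabilizer of the word $u$ and let $\St_G(n)$ be the pointwise stabilizer of $X^n$. The map $\varphi_u\colon G_u\to\Aut X^*$, $g\mapsto g|_u$, is a homomorphism. We call its image the \emph{projection} of $G$ at $u$. A self-similar group $G$ which is transitive on $X$ is
\begin{itemize}[noitemsep]
  \item \emph{self-replicating} if $\varphi_x(G_x)=G$ for all $x\in X$,
  \item \emph{strongly fractal} if $\varphi_x(\St_G(1))=G$ for all $x\in X$, and
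  \item \emph{super strongly fractal} if $\varphi_u(\St_G(|u|))=G$ for all $u\in X^*$.
\end{itemize}
Each property implies the ones above it; see \cite{Uri} for a comparison. In the first one, it suffices to check a single letter, since the projections at different letters are conjugate in $G$. By induction on $|u|$, a self-replicating group satisfies $\varphi_u(G_u)=G$ for all $u$ and is \emph{level-transitive}, i.\,e.\ transitive on every $X^n$.

We will compute all projections by means of the following observation.

\begin{lemma}\label{lem:projection}
  Let $G=\langle S\rangle\leq\Aut X^*$ and let $O$ be the $G$-orbit of a letter $x$. Suppose that, for every $y\in O$, there is $m_y\in G$ with $m_y(x)=y$ and $m_y|_x=\id$. Then
  \[
    \varphi_x(G_x)=\bigl\langle\, s|_y : s\in S,\ y\in O\,\bigr\rangle.
  \]
  The hypothesis holds, with $O=X$, if $G$ contains a self-replicating group.
\end{lemma}
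\begin{proof}
  The inclusion from left to right follows from \eqref{eq:sections}. For the other one, the element $m_{s(y)}^{-1}\,s\,m_y$ fixes $x$ and has section $s|_y$ at $x$.

  If $A\leq G$ is self-replicating, choose $g\in A$ with $g(x)=y$ and then $h\in A_x$ with $h|_x=(g|_x)^{-1}$. We may take $m_y=gh$.
\end{proof}

\paragraph{The Word Problem.}
We use the Novikov--Boone theorem in the following form: \emph{there is a finitely presented torsion-free group $Q_0$ whose word problem is $\Sigma^0_1$-complete.} One may take Boone's group for a Turing machine with $\Sigma^0_1$-complete halting problem \cite[Chapter~12]{Rot}. It is torsion-free because it is built from free groups by free products and HNN extensions. We fix $Q_0$ and a finite presentation of it.

\section{Colorings of Self-Similar Groups}

A \emph{coloring} of a self-similar group $A$ is a homomorphism $\pi$ from $A$ to some group $Q$ such that
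\[
  \pi(g|_x)=\pi(g)\qquad\text{for all }g\in A\text{ and }x\in X.
\]
A coloring can certify non-membership: an automorphism with two sections of different colors does not belong to $A$. In this section, we show how to extend colorings and how to construct them.

\paragraph{Adding States.}
A coloring survives the addition of states, provided that the new states can always reach the kernel and cannot reach any other element of $A$.

\begin{lemma}\label{lem:extension}
  Let $\pi\colon A\to Q$ be a coloring and let $S\subseteq\Aut X^*$. Suppose that every $s\in S$ has all of its sections in $S\cup\ker\pi$ and at least one section in $\ker\pi$. Then $\langle A,S\rangle$ is self-similar, and $\pi$ extends to a coloring of this group which is trivial on $S$.
\end{lemma}
\begin{proof}
  Self-similarity follows from \eqref{eq:sections}. Call $W\subseteq X^*$ \emph{thick} if $WX\subseteq W$ and every word is a prefix of a word in $W$. The intersection of two thick sets is thick, and so is the image of a thick set under an automorphism. For $g\in\Aut X^*$ and $q\in Q$, let
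  \[
    W(g,q)=\{u\in X^* : g|_u\in A\text{ and }\pi(g|_u)=q\}.
  \]
  Since $\pi$ is a coloring, this set is closed under appending letters. Say that $g$ \emph{has color $q$} if $W(g,q)$ is thick. An automorphism has at most one color, because two thick sets intersect.

  Suppose that $g$ has color $p$ and that $h$ has color $q$. By \eqref{eq:sections}, we have
  \begin{align*}
    W(gh,pq)&\supseteq h^{-1}\bigl(W(g,p)\bigr)\cap W(h,q),\\
    W(g^{-1},p^{-1})&=g\bigl(W(g,p)\bigr),\\
    W(g|_x,p)&=\{u : xu\in W(g,p)\}.
  \end{align*}
  Hence, $gh$ has color $pq$, the inverse $g^{-1}$ has color $p^{-1}$, and $g|_x$ has color $p$. Every $g\in A$ has color $\pi(g)$. Finally, let $s\in S$ and $u\in X^*$. Then $s|_u\in S\cup\ker\pi$, and so $s|_{uv}\in\ker\pi$ for some $v$. Thus, $s$ has color $1$. Mapping each element of $\langle A,S\rangle$ to its color gives the required extension.
\end{proof}

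\paragraph{Affine Automata.}
Integral affine maps act by finite automata on digit expansions of vectors \cite{BS,SV}. To work over an arbitrary alphabet, we take a matrix as the base of the expansion, as Nekrashevych and Sidki did for abelian groups \cite{NS}. The color of an affine map will depend only on its linear part.

\begin{prop}\label{prop:affine}
  Let $d\geq2$ and $k\geq1$. There is a self-replicating automaton group $A$ over $d$ letters with elements $f_1,\dots,f_k$ such that:
  \begin{enumerate}[label=(\roman*),noitemsep]
    \item all labels of elements of $A$ are powers of the cycle $(0\;1\;\cdots\;d-1)$;
    \item for every group $Q$ and all $q_1,\dots,q_k\in Q$, there is a coloring $\pi\colon A\to Q$ with $\pi(f_i)=q_i$ for all $i$.
  \end{enumerate}
\end{prop}
\begin{proof}
  Consider the matrices
  \[
    B=\begin{pmatrix}0&d\\1&0\end{pmatrix},\qquad
    U=\begin{pmatrix}1&2d\\0&1\end{pmatrix},\qquad
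    V=\begin{pmatrix}1&0\\2&1\end{pmatrix}.
  \]
  The matrices $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $V$ freely generate a free group \cite{San}, and so do $U$ and $V$. We have $B^2=dI$, and the involution $\theta(M)=B^{-1}MB$ exchanges $U$ and $V$. Put $f_i=[U,V^{i+1}]$, so that $\theta(f_i)=[U^{i+1},V]^{-1}$. The commutators $[U^m,V^n]$ with $m,n\neq0$ form a basis of the derived subgroup of $\langle U,V\rangle$ \cite[Section~I.1.3]{Ser}. Therefore, the $2k$ matrices $f_i,\theta(f_i)$ form a basis of a $\theta$-invariant free group $\Lambda$. Let $A$ be the finitely generated group of all maps
  \[
    g\colon\Z^2\to\Z^2,\quad z\mapsto Mz+b\qquad(M\in\Lambda,\ b\in\Z^2).
  \]

  We first define the action on words. Let $e_1=(1,0)^{\mathsf T}$. The lattice $B\Z^2$ consists of the vectors whose first entry is divisible by $d$, so the vectors $xe_1$ with $x\in X$ represent its cosets. It follows that
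  \[
    u=x_0\dots x_{n-1}\ \longmapsto\ [u]=\sum_{j=0}^{n-1}x_jB^je_1
  \]
  induces a bijection from $X^n$ to $\Z^2/B^n\Z^2$. Every $M\in\Lambda$ preserves $B^n\Z^2$, as $MB^n=B^n\theta^n(M)$. Thus, we can define $g(u)\in X^n$ by $[g(u)]\equiv M[u]+b\pmod{B^n\Z^2}$. This is an action by tree automorphisms. It is faithful because $\bigcap_nB^n\Z^2=0$.

  Next, we compute the sections. For $|u|=n$, we have $[uv]=[u]+B^n[v]$. This shows that $g|_u$ is the affine map
  \begin{equation}\label{eq:affine}
    z\mapsto\theta^n(M)z+b_u,\qquad b_u=B^{-n}\bigl(M[u]+b-[g(u)]\bigr)\in\Z^2.
  \end{equation}
  In particular, $A$ is self-similar. Since $B^2=dI$, the series $\sum_{j\geq0}\|B^{-j}\|$ converges, and so the vectors $B^{-|u|}[u]$ with $u\in X^*$ form a bounded set. From
  \[
    b_u=\theta^n(M)B^{-n}[u]+B^{-n}b-B^{-n}[g(u)]
  \]
  and $\theta^2=\id$, we see that the integer vectors $b_u$ are bounded for fixed $g$. Hence, $g$ is finite-state, and $A$ is an automaton group.

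  The first row of every $M\in\Lambda$ is congruent to $(1,0)$ modulo $d$. So $g$ acts on $X$ by adding the first entry of $b$ modulo $d$. This proves (i) and transitivity on $X$. By \eqref{eq:affine}, the map $z\mapsto\theta(M)z+Bb$ fixes the letter $0$ and has section $g$ there. Thus, $A$ is self-replicating.

  For (ii), let $\lambda\colon\Lambda\to Q$ send both $f_i$ and $\theta(f_i)$ to $q_i$. Then $\lambda\circ\theta=\lambda$, and \eqref{eq:affine} shows that $\pi(g)=\lambda(M)$ is a coloring.
\end{proof}

\section{The Self-Replication Problem over a Fixed Alphabet}

We now turn to the problem \DecProblem{Self-Replication}:
\problem{an alphabet $X$ with at least two letters}{an automaton over $X$}{is the group generated by the automaton self-replicating?}
\noindent The problems \DecProblem{Strong Fractality} and \DecProblem{Super Strong Fractality} are defined accordingly.

The first two of these problems belong to $\Sigma^0_1$. Indeed, transitivity on $X$ is decidable, and Schreier's lemma yields finite generating sets of $G_x$ and $\St_G(1)$. One can therefore enumerate their images under $\varphi_x$ until all states of the automaton have appeared.

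\paragraph{Encoding Relators.}
Let $Q=\langle q_1,\dots,q_k\mid R\rangle$ be a finite presentation. Let $A$ be a self-replicating automaton group with a coloring $\pi\colon A\to Q$ and with elements $f_i$ such that $\pi(f_i)=q_i$. For a group word $w$ in the $q_i$, we write $w(f)\in A$ for the result of substituting $f_i$ for $q_i$, and we set
\[
  t_w=1*w(f)=(\id,w(f),\id,\dots,\id).
\]
We want a group that contains $t_r$ for all $r\in R$. Adjoining only these elements to $A$ would not enlarge its projection. Instead, we write $t_r$ as a quotient of two states which lie on cycles of the automaton. For every $r\in R$, define
\begin{equation}\label{eq:gadget}
  \begin{aligned}
    a_r&=(c_r,\ r(f),\ \id,\dots,\id),\\
    b_r&=(c_r,\ \id,\ \id,\dots,\id),\\
    c_r&=(a_r,\ b_r,\ \id,\dots,\id),
  \end{aligned}
\end{equation}
where only the first two entries are present if $d=2$. Let
\[
  H=\langle A,\ a_r,b_r,c_r\ (r\in R)\rangle\qquad\text{and}\qquad G(w)=\langle H,t_w\rangle.
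\]
Both are automaton groups. Automata for them can be computed from $R$, $w$ and automata for $A$ and the $f_i$. The new generators fix all letters, so $G(w)$ induces the same permutation group on $X$ as $A$. By self-similarity, all labels of elements of $G(w)$ lie in this permutation group.

\begin{prop}\label{prop:relators}
  With this notation, the following statements hold.
  \begin{enumerate}[label=(\roman*),noitemsep]
    \item The group $H$ is self-replicating, and $\pi$ extends to a coloring of $H$.
    \item We have $t_w\in H$ if and only if $w=1$ in $Q$.
    \item The group $G(w)$ is level-transitive, and its projection at every letter is $H$.
  \end{enumerate}
  In particular, $G(w)$ is self-replicating if and only if $w=1$ in $Q$.
\end{prop}
\begin{proof}
  (i) The projection of $H$ at a letter contains the projection of $A$, which is $A$. By Lemma~\ref{lem:projection}, it also contains $a_r=c_r|_0$, $b_r=c_r|_1$ and $c_r=a_r|_0$. So it equals $H$.

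  Let $S$ consist of all $a_r$, $b_r$ and $c_r$. The kernel of $\pi$ is self-similar and contains every $r(f)$. Hence, all sections of elements of $S$ lie in $S\cup\ker\pi$. Moreover, $a_r|_1$, $b_r|_1$ and $c_r|_{11}$ lie in $\ker\pi$. Thus, Lemma~\ref{lem:extension} applies.

  (ii) If $t_w\in H$, then its sections at $0$ and at $1$ have the same color by (i). These colors are $1$ and $w$, so $w=1$ in $Q$.

  For the converse, consider the subgroup $N=\{g\in A : 1*g\in H\}$. It contains every $r(f)$, since $b_r^{-1}a_r=1*r(f)$. It is also normal in $A$. To see this, let $g\in N$ and $h\in A$, and choose $\hat h\in A_1$ with $\hat h|_1=h$. Then
  \[
    1*(hgh^{-1})=\hat h\,(1*g)\,\hat h^{-1}\in H.
  \]
  If $w=1$ in $Q$, then $w$ is freely equal to a product of conjugates of relators and their inverses. Therefore, $w(f)\in N$, which means $t_w\in H$.

  (iii) The subgroup $A$ is already level-transitive. The projection of $G(w)$ at a letter contains $H$ by (i). It is contained in $H$ because the sections of $t_w$ at all letters lie in $A$.
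\end{proof}

\begin{thm}\label{thm:main}
  Over every alphabet with at least two letters, \DecProblem{Self-Replication} and \DecProblem{Strong Fractality} are $\Sigma^0_1$-complete and, in particular, undecidable.

  They remain undecidable if the generated group is promised to be level-transitive and either to be strongly fractal or to have projections of infinite index at all letters.
\end{thm}
\begin{proof}
  Apply Proposition~\ref{prop:relators} to $Q=Q_0$ and the group $A$ from Proposition~\ref{prop:affine}. An automaton for the level-transitive group $G(w)$ is computable from $w$. This group acts on $X$ as a regular cyclic group, so the stabilizer of any letter is $\St_{G(w)}(1)$.

  If $w=1$ in $Q_0$, then $G(w)=H$ is self-replicating and, hence, strongly fractal. If $w\neq1$, then $w^n\neq1$ for all $n\neq0$, as $Q_0$ is torsion-free. So $t_w^n=t_{w^n}\notin H$ for all $n\neq0$, and the projection $H$ has infinite index in $G(w)$. This reduces the word problem of $Q_0$ to both problems.
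\end{proof}

\paragraph{Super Strong Fractality.}
For the strongest of the three properties, we enlarge $A$ until the action on any finite level can be undone by a finitary element. The commutator argument that achieves this is familiar from the branch groups of Neumann \cite{Neu} and Segal \cite{Seg}. Call an automorphism \emph{even} if all of its labels are even permutations.

\begin{lemma}\label{lem:alternating}
  For $d\geq5$, Proposition~\ref{prop:affine} also holds with (i) replaced by the following statement: all elements of $A$ are even, and $A$ contains every even finitary automorphism.
\end{lemma}
\begin{proof}
  Start with the group from Proposition~\ref{prop:affine} over $\{0,1,2\}$. Let it act on $X^*$ by skipping the other letters, that is, put $g(x)=x$ and $g|_x=g$ for $x\geq3$. This yields an isomorphic automaton group $A'$ over $X$, and colorings remain colorings. All labels are powers of a $3$-cycle and, thus, even.

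  View each $p\in\Alt(X)$ as the automorphism that permutes only the first letter, and put $\tilde p=(\tilde p,p,\id,\dots,\id)$. The map $p\mapsto\tilde p$ is a homomorphism. Let $D$ be generated by all $p$ and $\tilde p$, and let $A=\langle A',D\rangle$. This is an automaton group of even automorphisms. Every coloring of $A'$ extends to $A$ by Lemma~\ref{lem:extension}, which gives (ii).

  The elements of $\Alt(X)$ provide the hypothesis of Lemma~\ref{lem:projection}. We have $g=g|_3$ for $g\in A'$, as well as $\tilde p=\tilde p|_0$ and $p=\tilde p|_1$. So $A$ is self-replicating.

  It remains to find the finitary elements. For $\rho=(1\;2\;3)$ and $q\in\Alt(X)$, we have $\rho\tilde q\rho^{-1}=(\tilde q,\id,q,\id,\dots,\id)$ and, therefore,
  \[
    [\tilde p,\rho\tilde q\rho^{-1}]=0*[\tilde p,\tilde q].
  \]
  As $\Alt(X)$ is perfect, $D$ contains $0*\tilde p$ for all $p$. It then also contains $1*p=(0*\tilde p)^{-1}\tilde p$. Conjugating by $\Alt(X)$, we obtain $x*g\in D$ for all letters $x$ and all $g\in D$. By induction, $u*p\in D$ for all $u\in X^*$ and $p\in\Alt(X)$. These elements generate the group of even finitary automorphisms.
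\end{proof}

\begin{thm}\label{thm:super}
  Over every alphabet with at least five letters, \DecProblem{Super Strong Fractality} is undecidable. It remains so if the generated group is promised to be level-transitive and either to be super strongly fractal or to have projections of infinite index at all letters.
\end{thm}
\begin{proof}
  We use the reduction from Theorem~\ref{thm:main} with the group $A$ from Lemma~\ref{lem:alternating}. The case $w\neq1$ is unchanged, so we only need to show that $H$ is super strongly fractal.

  Let $g\in H$ and $u\in X^n$. Since $H$ is self-replicating, there is $h\in H_u$ with $h|_u=g$. Let $p$ be the finitary automorphism which agrees with $h$ on $X^n$ and has trivial sections at all words of length $n$. As $h$ is even, so is $p$. Hence, $p\in A$. The element $p^{-1}h$ lies in $\St_H(n)$ and has section $g$ at $u$.
\end{proof}

\begin{remark}
  In this reduction, every $G(w)$ acts on $X^n$ as the full $n$-fold iterated wreath product of $\Alt(X)$. The positive and the negative instances thus induce the same permutation groups on all levels of the tree.
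\end{remark}

The proof needs a perfect transitive group of labels, which does not exist on two, three or four letters.

\begin{prob}
  Is \DecProblem{Super Strong Fractality} decidable over the binary alphabet?
\end{prob}

\section{The Self-Replication Problem for Automata without Sources}

A \emph{source} of an automaton is a state without incoming transitions. In the negative instances above, $t_w$ is a source, and the group is not even generated by the sections of its elements at letters. In this section, we remove this feature.

For a self-similar group $G$, let $G^\downarrow=\langle\, g|_x : g\in G,\ x\in X\,\rangle$. If $G$ is generated by an automaton, then deleting the sources leaves an automaton for $G^\downarrow$, by \eqref{eq:sections}. If $G^\downarrow=G$, we can repeat this step until we arrive at an automaton for $G$ without sources.

\paragraph{A Central Color.}
We first move the undecidability into the center, in the manner of Gordon's work on the second homology of finitely presented groups \cite{Gor}. For a word $w$ in the generators of $Q_0$, consider the finitely presented group
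\[
  Q_w=\langle\, Q_0,a,z\mid z\text{ is central},\ a^{-1}wa=wz\,\rangle.
\]
If $w=1$ in $Q_0$, then $z=1$ in $Q_w$. Otherwise, $w$ has infinite order. In that case, $Q_w$ is the HNN extension of $Q_0\times\langle z\rangle$ along the automorphism $w\mapsto wz$, $z\mapsto z$ of $\langle w,z\rangle\cong\Z^2$, and so $z$ has infinite order in $Q_w$.

From now on, let $X=\{0,1\}$. Apply Propositions~\ref{prop:affine} and~\ref{prop:relators} to $Q_w$. We obtain a self-replicating automaton group $H$ with a coloring $\pi\colon H\to Q_w$, and an automorphism $t=t_z=(\id,\zeta)$, where $\zeta\in H$ has color $z$. If $w=1$ in $Q_0$, then $t\in H$. Define
\[
  \bar c=(\bar c,\bar b),\qquad \bar b=(t,t^{-1})\qquad\text{and}\qquad
  \bar G=\langle H,t,\bar b,\bar c\rangle.
\]

\begin{lemma}\label{lem:average}
  If $w\neq1$ in $Q_0$, then there is a homomorphism $\mu\colon\bar G\to\mathbb R/\Z$ which vanishes on $H$, $\bar b$ and $\bar c$ and satisfies $\mu(t)=\frac12$.
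\end{lemma}
\begin{proof}
  Equip $X^\omega$ with the uniform Bernoulli measure, which is preserved by $\Aut X^*$. For $g\in\bar G$ and $\xi\in X^\omega$, put $\kappa_g(\xi)=\pi(g|_u)$ if $\xi$ has a prefix $u$ with $g|_u\in H$. Since $\pi$ is a coloring, the value does not depend on $u$. The function $\kappa_g$ is locally constant on its open domain. By \eqref{eq:sections}, we have
  \begin{equation}\label{eq:cocycle}
    \kappa_{gh}(\xi)=\kappa_g(h(\xi))\,\kappa_h(\xi)
    \qquad\text{and}\qquad
    \kappa_{g^{-1}}(g(\xi))=\kappa_g(\xi)^{-1}
  \end{equation}
  whenever the right-hand sides are defined. For the generators, we find:
  \begin{itemize}[noitemsep]
    \item $\kappa_h$ is constant for $h\in H$;
    \item $\kappa_t$ equals $1$ on $0X^\omega$ and $z$ on $1X^\omega$;
    \item $\kappa_{\bar b}$ equals $z$ on $01X^\omega$, $z^{-1}$ on $11X^\omega$ and $1$ elsewhere;
    \item $\kappa_{\bar c}(0^n1\xi)=\kappa_{\bar b}(\xi)$ for all $n\geq0$.
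  \end{itemize}
  As $z$ is central, \eqref{eq:cocycle} shows that, for every $g\in\bar G$, there are $q_g\in Q_w$ and a bounded measurable integer-valued function $n_g$ with $\kappa_g=q_gz^{n_g}$ almost everywhere. Because $z$ has infinite order, $n_g$ is determined almost everywhere up to adding an integer constant. Hence,
  \[
    \mu(g)=\int_{X^\omega}n_g(\xi)\,d\xi\ \bmod\Z
  \]
  is well-defined. By \eqref{eq:cocycle}, we may take $n_{gh}=n_g\circ h+n_h$, so invariance of the measure makes $\mu$ a homomorphism. Its values on the generators follow from the list above.
\end{proof}

\paragraph{A Second Track.}
We now couple $t$ to an involution acting on a second binary track. Both the involution and its product with $t$ will be sections of generators, but only the product is guaranteed to lie in the projection.

\begin{thm}\label{thm:sourcefree}
  Over an alphabet with four letters, \DecProblem{Self-Replication} is $\Sigma^0_1$-complete for automata without sources. It remains undecidable if the generated group is promised to be level-transitive and to have projections of index at most two at all letters.
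\end{thm}
\begin{proof}
  Let $Y=\Z/2\Z$. We use the alphabet $X\times Y$ and regard a word over it as a pair $(u,v)$ of words of equal length. Let $\Aut X^*$ act on the first component, and let $s$ add $1$ to every letter of the second component. All sections of $s$ are equal to $s$. Put $e=ts$. Define $b$ and $c$ as the automorphisms which fix all letters and satisfy
  \[
    c|_{(0,y)}=c,\qquad c|_{(1,y)}=b,\qquad b|_{(0,y)}=e,\qquad b|_{(1,y)}=e^{-1}
  \]
  for $y\in Y$. Let
  \[
    K=\langle H,e,b,c\rangle\qquad\text{and}\qquad G=\langle K,s\rangle.
  \]
  The sections of $e$ at letters are $s$ and $\zeta s$. So $G$ is an automaton group, and an automaton for it is computable from $w$. The group $G^\downarrow$ contains $H$, $s$, $e$, $b$ and $c$ and, therefore, equals $G$. As explained above, we can thus compute an automaton for $G$ without sources.

  The generators of $G$, and hence all $g\in G$, have the form
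  \[
    (u,v)\mapsto\bigl(\bar g(u),\ v+\beta_g(u)\bigr),
  \]
  where $\beta_g(u)\in Y^{|u|}$ does not depend on $v$. The map $g\mapsto\bar g$ is a homomorphism onto $\bar G$. It sends $e$, $s$, $b$ and $c$ to $t$, $\id$, $\bar b$ and $\bar c$, respectively. The same formula shows that the involution $s$ is central in $G$. In particular, $K$ is a normal subgroup of index at most two.

  Next, we compute the projections. The group $G$ is transitive on $X\times Y$. The subgroup $G^+=\langle H,t,b,c\rangle$ does not change the first letter of the second component, and $G=G^+\cup sG^+$. So the stabilizer of $(0,0)$ in $G$ is contained in $G^+$. The $G^+$-orbit of $(0,0)$ is $X\times\{0\}$, and $H$ supplies the elements required in Lemma~\ref{lem:projection} for this orbit. By that lemma, the projection of $G$ at $(0,0)$ is generated by $H$, $\zeta$, $e$, $b$ and $c$. It thus equals $K$. The projections at the other letters are conjugate to $K$ and, hence, equal to $K$.

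  In the same way, the projection of $\langle H,b,c\rangle\leq K$ at $(0,0)$ is $K$. Since $K$ is transitive on $X\times Y$, induction on the level shows that $K$ is level-transitive. So $G$ is level-transitive as well.

  It remains to show that $s\in K$ if and only if $w=1$ in $Q_0$. If $w=1$, then $t\in H$ and $s=t^{-1}e\in K$. Suppose that $w\neq1$ and let $\mu$ be as in Lemma~\ref{lem:average}. Define a homomorphism $\varepsilon\colon G\to\mathbb R/\Z$ by $\varepsilon=0$ on $G^+$ and $\varepsilon=\frac12$ on $sG^+$. The equation $\varepsilon(g)=\mu(\bar g)$ holds for $g\in H$ and for $g\in\{e,b,c\}$, so it holds on all of $K$. It fails for $g=s$, which shows $s\notin K$.

  Thus, $G$ is self-replicating if and only if $w=1$ in $Q_0$.
\end{proof}

All groups in our reductions contain the non-abelian free group $\Lambda$, and its matrices persist as linear parts of sections at all depths. The groups are therefore not contracting (see \cite[Section~2.11]{Nek}), and our method says nothing about this case.

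\begin{prob}
  Is \DecProblem{Self-Replication} decidable for automata that generate contracting groups?
\end{prob}

\end{document}
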